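# Maximal spin-momentum entanglement and violation of a Bell-like inequality in spin-orbit coupled gases at any temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin and momentum of a Raman-dressed atom in a pure state are known to violate the CHSH inequality. We prove that purity, low temperature and the absence of interactions are all unnecessary once local filters are allowed. Consider any number of interacting, harmonically trapped, spin-orbit coupled bosons or fermions in equilibrium at any finite temperature. One filter on the spin of each atom and one on its motion bring the gas arbitrarily close to a product of maximally entangled states, so the CHSH value approaches $2\sqrt2$. For a free atom with recoil energy $E_0$ we also find the optimal success probability at high temperature. It is $\exp[-(\tfrac9{16}+o(1))(T/E_0)\ln^2(T/E_0)]$ for every target value strictly between $2$ and $2\sqrt2$. The negativity of the thermal state obeys the same law.

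## I. Introduction

Bell's theorem turns entanglement into a testable conflict with hidden-variable models [1]. For pure bipartite states the conflict always arises, since every entangled pure state violates the Clauser-Horne-Shimony-Holt (CHSH) inequality [2,3]. Mixed states are less simple. Some entangled ones admit a hidden-variable model [4], and some show a violation only after each subsystem has passed a filter [5].

The same inequality tests noncontextuality when the subsystems are commuting degrees of freedom of one particle [6]. Raman-induced spin-orbit coupling, realized for bosons and fermions [7], provides such a pair. Kumar and Ghosh [8] showed that the spin and momentum of a dressed atom violate the CHSH inequality, and suggested extending the test to a condensate. Kale *et al.* [9] calculated the spin-momentum entanglement of three-level dressed ground states. Both works treat pure states of a single-atom Hamiltonian.

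There are reasons to expect the effect to disappear in a thermal gas. Gibbs states of finite-dimensional systems and of local spin lattices are separable above a finite temperature [10]. In finite dimension, moreover, no state of full rank can be filtered arbitrarily close to a Bell state [11], and Gibbs states have full rank. Infinite dimension can behave differently, as the distillability of thermal relativistic fields shows [12]. Thermal negativity has also been studied for a qubit coupled to an oscillator [13]. These works do not determine the Bell violation available from a spin-orbit coupled gas.

In this work we show that, with filters, this violation is maximal at every temperature, for every particle number and for interactions of any strength. No mean-field or few-mode approximation is made. Two known ideas enter the proof: a boost of a spin-orbit coupled gas shifts the Raman detuning [14], and the centre of mass in a harmonic trap separates from the interactions [15]. We continue the boost to imaginary time and show that it can be implemented by local filters.

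We first derive this boost identity. We then extract maximally entangled states and find the high-temperature negativity of a free atom. Finally we obtain the CHSH violation and, for the free atom, its optimal success probability.

## II. Basic Formalism: Hamiltonian and Imaginary Time Evolution

We set $\hbar=m=k_B=1$ and $\beta=1/T$. The recoil momentum is $k>0$, and $E_0=k^2/2$. Each atom has $D\ge2$ internal ("spin") levels $|\nu\rangle$, $\nu=0,\dots,D-1$, coupled by
$$\Lambda=\sum_{\nu=1}^{D-1}\frac{\Omega_\nu}{2}|\nu\rangle\langle\nu-1|,\qquad \Omega_\nu>0 .$$
The Hamiltonian of $N$ atoms is $H=H_0+V_++V_-$, where
$$H_0=\sum_j\Big[\frac{\mathbf p_j^2}{2}+U(\mathbf r_j)+\delta_{\nu_j}\Big]+\sum_{i<j}W_{\nu_i\nu_j}(\mathbf r_i-\mathbf r_j),\qquad V_+=V_-^\dagger=\sum_je^{2ikx_j}\Lambda_j. \tag{1}$$
The trap is $U=(\omega^2x^2+\omega_y^2y^2+\omega_z^2z^2)/2$ with positive frequencies, and the detunings $\delta_\nu$ are arbitrary. The real potentials $W_{\mu\nu}(\mathbf r)=W_{\nu\mu}(-\mathbf r)$ belong to the Kato class [16], which contains all bounded potentials and the Coulomb potential. Adding a constant, we take $H_0\ge0$. For $N=1$, $D=2$ and no trap, (1) is the model of Ref. [8].

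The equilibrium state is $\rho=\Pi_\pm e^{-\beta H}/Z$, where $\Pi_\pm$ is the bosonic or fermionic projector. Since $\Pi_\pm$ commutes with any operation applied identically to all atoms, we work with distinguishable atoms and restore it at the end.

The operator $\hat n=\sum_j\nu_j$ commutes with $H_0$, and $V_\pm$ changes it by $\pm1$. Let $K(\mathbf R,\mathbf R')$, with $\mathbf R\in\mathbb R^{3N}$, be the kernel of $e^{-\beta H_0}$ in the sector $\hat n=0$. We use the following standard fact [16]. If the negative part of a potential is of Kato class and its positive part is locally so, the Feynman-Kac formula holds and the heat kernel is bounded and jointly continuous.

For $|t|\le\beta/2$ define
$$c(t)=\frac{\cosh\omega t}{\cosh(\omega\beta/2)},\qquad s(t)=\frac{\sinh\omega t}{\omega\cosh(\omega\beta/2)} .$$
Then $s'=c$, $c'=\omega^2s$, $c(\pm\beta/2)=1$ and $c\ge c_0:=c(0)>0$. Put $s_0=s(\beta/2)$. For $q>0$, the imaginary-time boost acts on functions that are Gaussian in $x$ by
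$$(\Gamma_tf)(x,y,z)=e^{iqc(t)x-q^2c(t)s(t)/2}\,f\big(x+iqs(t),y,z\big). \tag{2}$$
With the Doppler shift $h=2kq$, we also define the spin operator
$$J_h|\nu\rangle=(he^{-hs_0})^\nu|\nu\rangle .$$

The operator $\Gamma_t^{\otimes N}$ acts only on the centre-of-mass coordinate $X=\sum_jx_j/N$. We take its domain $\mathcal G$ to consist of finite sums of a Gaussian in $X$ times any vector in the remaining variables. Any product of one-atom Gaussians of equal width, with arbitrary spinors, lies in $\mathcal G$.

**Lemma.** *Let $M_h=(J_h\otimes\Gamma_{-\beta/2})^{\otimes N}$. For $\xi,\xi'\in\mathcal G$,*
$$\lim_{h\to\infty}\langle M_h\xi',e^{-\beta H}M_h\xi\rangle=\langle\xi',\rho_\infty\xi\rangle ,$$
*where $\rho_\infty$ has the kernel*
$$K(\mathbf R,\mathbf R')\bigotimes_{j=1}^N|v(x_j)\rangle\langle v(x_j')|,\qquad |v(x)\rangle=\sum_{\nu=0}^{D-1}\frac{\Omega_1\cdots\Omega_\nu}{2^\nu\,\nu!}\big(-e^{2ikx}\big)^\nu|\nu\rangle. \tag{3}$$

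In this limit the spin of each atom is a definite function of its position. Temperature and interactions survive only in the scalar $K$.

*Proof.* We have $H_0=-\partial_X^2/2N+N\omega^2X^2/2+H_{\rm rest}$, where $H_{\rm rest}$ does not act on $X$. Also, $V_\pm$ is $e^{\pm2ikX}$ times a bounded operator on the remaining variables. Hence $e^{-tH_0}$ and $V_\pm$ preserve $\mathcal G$. Writing $\Gamma_t$ for $\Gamma_t^{\otimes N}$, we have on $\mathcal G$, for $t'\ge t$,
$$e^{-(t'-t)H_0}\Gamma_t=\Gamma_{t'}e^{-(t'-t)H_0},\qquad V_\pm\Gamma_t=e^{\pm hs(t)}\Gamma_tV_\pm,\qquad\langle\Gamma_{-t}\xi',\Gamma_t\xi\rangle=\langle\xi',\xi\rangle. \tag{4}$$
For the first identity, substitution of (2), with $s'=c$ and $c'=\omega^2s$, shows that $\Gamma_t$ maps solutions of the oscillator heat equation to solutions. The second is immediate from (2). The third is a contour shift in $X$.

By linearity, let $\xi$ and $\xi'$ be unit vectors with $\hat n=n$ and $\hat n=n'$. The norm-convergent Dyson series is
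$$e^{-\beta H}=\sum_{r\ge0}\ \sum_{\sigma\in\{\pm\}^r}\ \int_{-\beta/2<t_1<\dots<t_r<\beta/2}I_\sigma(\mathbf t)\,d\mathbf t,$$
$$I_\sigma(\mathbf t)=(-1)^re^{-(\beta/2-t_r)H_0}V_{\sigma_r}\cdots e^{-(t_2-t_1)H_0}V_{\sigma_1}e^{-(t_1+\beta/2)H_0}.$$
Each nonzero term defines a path $n(t)=n+\sum_{t_i<t}\sigma_i\ge0$ ending at $n'$. Moving $\Gamma_{-\beta/2}$ through $I_\sigma$ by (4) produces the factor $\exp[h\sum_i\sigma_is(t_i)]$. Summation by parts gives
$$\sum_i\sigma_is(t_i)=s_0(n+n')-\int c(t)n(t)\,dt .$$
With $m=n+n'$ we obtain the exact identity
$$\langle M_h\xi',e^{-\beta H}M_h\xi\rangle=h^m\sum_{r,\sigma}\int e^{-h\int c(t)n(t)dt}\,\langle\xi',I_\sigma(\mathbf t)\xi\rangle\,d\mathbf t. \tag{5}$$
Here $\|I_\sigma\|\le\|V_+\|^r$. We divide the paths into three classes.

(a) Paths that never reach $0$ contribute at most $h^me^{-hc_0\beta}e^{2\beta\|V_+\|}$, which tends to zero.

(b) A path that reaches $0$ has at least $m$ intervals of constancy with $n(t)\ge1$. Equality holds only for the path that descends directly to $0$ and then climbs directly to $n'$. For any other such path, use as integration variables the lengths of all intervals except one with $n(t)=0$. Integrate $m+1$ of the lengths with $n(t)\ge1$ over $(0,\infty)$, and the rest over a simplex. These paths contribute at most
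$$h^m\sum_{r\ge m+1}\frac{(2\|V_+\|)^r}{(hc_0)^{m+1}}\,\frac{\beta^{r-m-1}}{(r-m-1)!}=O(1/h).$$

(c) For the remaining path, write the lengths of its $m$ intervals with values $n_i\ge1$ as $u_i/h$. The Jacobian cancels $h^m$, and the integrand is dominated by $\|V_+\|^me^{-c_0\sum u_i}$. By strong continuity of $e^{-tH_0}$ and $c(\pm\beta/2)=1$, it converges to
$$(-1)^me^{-\sum_in_iu_i}\langle\xi',V_+^{n'}e^{-\beta H_0}V_-^n\xi\rangle .$$
The $u_i$ integrals give $1/(n!\,n'!)$.

Thus $\rho_\infty=e^{-V_+}\Pi_0e^{-\beta H_0}e^{-V_-}$, where $\Pi_0$ projects on $\hat n=0$. Since $e^{-V_+}|0\cdots0\rangle=\bigotimes_j|v(x_j)\rangle$, this is (3). ∎

## III. Thermal Entanglement and its Measure

A spin filter is a contraction $G$ on $\mathbb C^D$. A motional filter is a contraction $F$ from the motional Hilbert space into a finite set of orthonormal modes. Any nonzero bounded operator becomes a filter after rescaling. We apply the same $G$ and $F$ to every atom and keep the run if all atoms pass. The unnormalized output is
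$$(G\otimes F)^{\otimes N}\rho\,(G^\dagger\otimes F^\dagger)^{\otimes N},$$
and we call its trace the *yield*.

For bosons we use $D$ output modes $|b\rangle$. Fermions need more room, so for them we use modes $|b,a\rangle$ with an additional site label $a=1,\dots,N$, which is traced out at the end. The target state of one atom is
$$|\Phi\rangle=D^{-1/2}\sum_{b=0}^{D-1}|b\rangle_{\rm spin}|b\rangle_{\rm motion}.$$

**Theorem 1.** *Consider any Hamiltonian (1), any $N\ge1$, either statistics, and any $0<T<\infty$. For every $\varepsilon>0$ there are filters $G,F$ with positive yield whose normalized output has fidelity at least $1-\varepsilon$ with $|\Phi\rangle^{\otimes N}$.*

*Proof.* Choose distinct numbers $y_a$, with only one value of $a$ for bosons. For $0<d<\pi/(kD)$ put $\mathbf r_{ab}=(bd,y_a,0)$. Let $f_{ab}$ be the Gaussian of width $\zeta$ and unit integral centred at $\mathbf r_{ab}$.

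Let $Q$ be the matrix with columns $|v(bd)\rangle$, $b=0,\dots,D-1$. By (3), it is an invertible diagonal matrix times a Vandermonde matrix in the distinct numbers $e^{2ikbd}$. It is therefore invertible, and $Q^{-1}|v(bd)\rangle=|b\rangle$. Up to rescaling, take
$$G=Q^{-1}J_h,\qquad F=\sum_{a,b}|b,a\rangle\langle\Gamma_{-\beta/2}f_{ab}|. \tag{6}$$
The vectors $\Gamma_{-\beta/2}f_{ab}$ are ordinary Gaussian wave packets of large momentum, so $F$ is bounded.

Filtering $e^{-\beta H}$ gives a finite matrix, indexed by the lists $(\boldsymbol\nu,\mathbf b,\mathbf a)$ of labels of all atoms. Let $h\to\infty$ using the Lemma. Then let $\zeta\to0$, using the boundedness and continuity of $K$ and $v$. The matrix elements tend to
$$\delta_{\boldsymbol\nu\mathbf b}\,\delta_{\boldsymbol\nu'\mathbf b'}\,K(\mathbf R_{\mathbf{ab}},\mathbf R_{\mathbf a'\mathbf b'}),\qquad\mathbf R_{\mathbf{ab}}=(\mathbf r_{a_1b_1},\dots,\mathbf r_{a_Nb_N}).$$
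Now let $d\to0$. By continuity the last factor loses its dependence on $\mathbf b$ and $\mathbf b'$, and the matrix tends to
$$D^N\big(|\Phi\rangle\langle\Phi|\big)^{\otimes N}\otimes\kappa,\qquad\kappa_{\mathbf{aa}'}=K(\mathbf R_{\mathbf a\mathbf 0},\mathbf R_{\mathbf a'\mathbf 0}). \tag{7}$$
Since $|\Phi\rangle^{\otimes N}$ is symmetric, restoring the statistics replaces $\kappa$ by $\Pi_\pm\kappa$. With our choice of sites, $\Pi_\pm\ne0$ on the site labels. The trace of $\Pi_\pm\kappa$ is therefore positive provided that $\kappa$ is positive definite.

To prove this, let $K_t$ be the heat kernel at time $t$ in the sector $\hat n=0$, and put $u_t=\sum_{\mathbf a}\alpha_{\mathbf a}K_t(\cdot,\mathbf R_{\mathbf a\mathbf 0})\in L^2$. Then $\langle\alpha,\kappa\alpha\rangle=\|u_{\beta/2}\|^2$. If this vanishes, injectivity of the semigroup gives $u_t=0$ for $0<t\le\beta/2$. Pair $u_t$ with a continuous, compactly supported function $g$ and let $t\to0$ in the Feynman-Kac formula. This gives $\sum_{\mathbf a}\alpha_{\mathbf a}g(\mathbf R_{\mathbf a\mathbf 0})=0$ for all $g$. The points are distinct, so $\alpha=0$.

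The limit can thus be normalized. Choosing $d$ small, then $\zeta$ small, then $h$ large gives the required filters. ∎

For bosons the output approaches a pure condensate of maximally entangled atoms. For either statistics, the entanglement of formation of one output atom approaches its largest possible value, $\log D$.

The entanglement is not an artefact of exchange symmetry. Suppose that $W$ is spin independent and that $\Lambda=0$ or $k=0$. Then $e^{-\beta H}=g^{\otimes N}\otimes e^{-\beta H_{\rm motion}}$ for a spin matrix $g$. The output commutes with $u^{\otimes N}$ for every unitary $u$ diagonal in an eigenbasis of $GgG^\dagger$. Its one-atom state is therefore block diagonal in spin, and hence separable, for all filters.

For an ideal gas one need not require all atoms to pass. Its grand-canonical one-body density matrix $(e^{\beta(H_1-\mu)}\mp1)^{-1}$ lies between $C_1e^{-\beta H_1}$ and $C_2e^{-\beta H_1}$ for some $C_1,C_2>0$, where $H_1$ is the one-atom Hamiltonian. Theorem 1 with $N=1$ then gives infidelity at most $\varepsilon C_2/C_1$ for the atoms that do pass.

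We next measure the entanglement present before filtering. For this we take the model of Ref. [8],
$$H=\frac{p^2}{2}+\frac\delta2\big(|1\rangle\langle1|-|0\rangle\langle0|\big)+\frac\Omega2\big(e^{2ikx}|1\rangle\langle0|+{\rm h.c.}\big), \tag{8}$$
on a ring whose length $L$ is a multiple of $\pi/k$. Let $\rho^{T_s}$ be the partial transpose on the spin. The negativity $\mathcal N(\rho)$ is the sum of the absolute values of the negative eigenvalues of $\rho^{T_s}$ [17]. Define
$$\ell=\ln\frac T{E_0},\qquad\Theta=\frac9{16}\,\frac T{E_0}\,\ell^2 .$$

**Theorem 2.** *Fix $k$, $\Omega>0$, $\delta$ and $L$ in (8), and let $T\to\infty$.*

*(i) There is an operator $Y\ge0$, diagonal in the basis $|\nu,p\rangle$, with $\operatorname{Tr}Y\le e^{-(1-o(1))\Theta}$ and $(\rho+Y)^{T_s}\ge0$.*

*(ii) For each fixed $\varepsilon>0$ there are filters that give fidelity at least $1-\varepsilon$ with $|\Phi\rangle$ and yield at least $e^{-(1+o(1))\Theta}$.*

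*(iii) $\mathcal N(\rho)=e^{-(1+o(1))\Theta}$.*

*Proof.* The Hamiltonian splits into blocks spanned by $|0,p\rangle$ and $|1,p+2k\rangle$. Their eigenvalues are $\bar E_p\mp A_p$, where
$$\bar E_p=\frac{(p+k)^2+k^2}2,\qquad\Delta_p=k(p+k)+\frac\delta2,\qquad A_p=\sqrt{\Delta_p^2+\Omega^2/4}.$$
Fix $0<\eta<1$ and put $P_\pm=(3\pm\eta)\ell/(2k\beta)$, so that $\beta P_\pm^2/2=(1\pm\eta/3)^2\Theta$. Since $\eta$ is arbitrary, it suffices to prove (i) and (ii) with these exponents. Below, $C$ denotes constants independent of $p$ and of small $\beta$.

(i) Let $r_p$ and $\tilde r_p$ be the diagonal elements of $e^{-\beta H}$ at $|0,p\rangle$ and $|1,p+2k\rangle$, and let $-z_p$ be the element between them. With $w_p=e^{-\beta\bar E_p}$,
$$z_p=w_p\frac{\Omega}{2A_p}\sinh\beta A_p,\qquad r_p\tilde r_p=z_p^2+w_p^2 .$$
The partial transpose is the direct sum of the blocks
$$\begin{pmatrix}\tilde r_{p-2k}&-z_p\\-z_p&r_{p+2k}\end{pmatrix} \tag{9}$$
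on the pairs $|1,p\rangle$, $|0,p+2k\rangle$.

In the Dyson expansion in $\Omega$, the ratios $r_p/w_p$ and $\tilde r_p/w_p$ contain only even orders. They are therefore positive superpositions of factors $e^{\tau\Delta_p}$ with $|\tau|\le\beta$. Shifting $p$ by $2k$ reduces either ratio by at most the factor $e^{-2\beta k^2}$. Also $w_{p-2k}w_{p+2k}=e^{-4\beta k^2}w_p^2$. Hence
$$\tilde r_{p-2k}\,r_{p+2k}\ge e^{-8\beta k^2}(z_p^2+w_p^2),$$
and (9) is positive whenever $(z_p/w_p)^2(e^{8\beta k^2}-1)\le1$. Since $\sinh y\le ye^y$ and $A_p\le k|p|+C$, the left side of this condition is at most $C\beta^3e^{2\beta k|p|}$. This is $O(\beta^\eta)$ for $|p|\le P_-$.

For small $\beta$, all blocks are thus made positive by adding
$$Y=\frac1Z\sum_{|p|>P_-}z_p\big(|1,p\rangle\langle1,p|+|0,p+2k\rangle\langle0,p+2k|\big).$$
In this sum $z_p\le Ce^{-\beta(|p|-2k)^2/2}$, and $Z\ge1$. Summing the Gaussian tail gives $\operatorname{Tr}Y\le e^{-(1-o(1))\beta P_-^2/2}$.

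(ii) With $t_p=\Omega/[2(A_p+\Delta_p)]$, the lower and upper dressed states are proportional to
$$|g_p\rangle=|0,p\rangle-t_p|1,p+2k\rangle,\qquad|e_p\rangle=t_p|0,p\rangle+|1,p+2k\rangle .$$
Let $P$ be an allowed momentum nearest to $P_+$, and put $u=\sqrt\beta\,(p-P)$ and $\theta=2k\sqrt\beta$. Fix $\lambda>0$ and real, smooth, compactly supported functions $\varphi_0,\varphi_1$. Define
$$F|p\rangle=e^{\beta P(p-P)/2}\sum_{b=0,1}\varphi_b(u)|b\rangle,\qquad G|0\rangle=|0\rangle-\frac{|1\rangle}{\lambda\theta},\qquad G|1\rangle=-\frac{e^{-\beta kP}}{\lambda\theta\,t_P}|1\rangle .$$
Then
$$(G\otimes F)|g_p\rangle=e^{\beta P(p-P)/2}\sum_b\Big[\varphi_b(u)|0\rangle+\frac{(t_p/t_P)\varphi_b(u+\theta)-\varphi_b(u)}{\lambda\theta}|1\rangle\Big]|b\rangle .$$
Only bounded $u$ contribute. There $t_p\to0$ and $t_p/t_P=1+O(\sqrt\beta/\ell)=1+o(\theta)$. The sum over $b$ therefore converges uniformly to
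$$|\psi(u)\rangle=\sum_b\big[\varphi_b(u)|0\rangle+\lambda^{-1}\varphi_b'(u)|1\rangle\big]|b\rangle .$$
In the same range $\bar E_p-A_p=p^2/2+O(1)$. The Boltzmann weight times $e^{\beta P(p-P)}$ is thus $(1+o(1))e^{-\beta P^2/2}e^{-u^2/2}$.

For the upper state,
$$\|(G\otimes F)e_p\|\le\frac{C\,e^{\beta P(p-P)/2}}{\theta\,t_P}\le C\ell\beta^{-3/2}e^{\beta P(p-P)/2}.$$
Its Boltzmann weight is smaller by $e^{-2\beta A_p}=O(\beta^{3+\eta})$. Its relative contribution is therefore $O(\ell^2\beta^\eta)$, which vanishes. The sum over $p$ is a Riemann sum in $u$, and
$$\frac{2\pi\sqrt\beta}L\,e^{\beta P^2/2}\,(G\otimes F)e^{-\beta H}(G\otimes F)^\dagger\longrightarrow\int e^{-u^2/2}|\psi(u)\rangle\langle\psi(u)|\,du. \tag{10}$$

Take $\varphi_0=\chi(u/R)$ and $\varphi_1=\lambda u\chi(u/R)$, where $\chi$ is a smooth cutoff equal to $1$ near $0$. As $R\to\infty$, $|\psi(u)\rangle\to|00\rangle+|11\rangle+\lambda u|01\rangle$. By dominated convergence the right side of (10) tends to
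$$\sqrt{2\pi}\,\big(2|\Phi\rangle\langle\Phi|+\lambda^2|01\rangle\langle01|\big).$$
Fixing $\lambda$ small and then $R$ large, independently of $\beta$, gives the required fidelity for all small $\beta$. Finally, $\|G\|$ and $Z$ are $O(\beta^{-1/2})$, and $\|F\|\le e^{O(\ell/\sqrt\beta)}$. After rescaling the filters, the yield is at least $e^{-(1+o(1))\beta P_+^2/2}$.

(iii) By (i), $\rho^{T_s}\ge-Y$, so $\mathcal N(\rho)\le\operatorname{Tr}Y$. Conversely, filtering conjugates $\rho^{T_s}$ by the contraction $\bar G\otimes F$, which cannot increase the trace of its negative part. So $\mathcal N(\rho)$ is at least the yield in (ii) times the negativity of the output, and the latter is close to $1/2$ for small $\varepsilon$. ∎

## IV. Violation of the Bell-like Inequality and its Optimal Yield

We now take $D=2$. Let $A,A'$ be spin observables and $B,B'$ motional observables, all with values $\pm1$. A noncontextual model obeys
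$$\mathcal B=\langle\hat{\mathcal B}\rangle\le2,\qquad\hat{\mathcal B}=A\otimes(B+B')+A'\otimes(B-B'),$$
while quantum theory allows $2\sqrt2$ [18]. The filters act before the settings are chosen, so the accepted runs must obey the same inequality in such a model [5,19]. As in Ref. [8], $\mathcal B$ is obtained from the joint counts of atoms in the spin and motional channels. The two measurements commute but are not spacelike separated.

To discuss optimality we allow any heralded operation $\mathcal E(\rho)=\sum_i(G_i\otimes F_i)\rho(G_i\otimes F_i)^\dagger$ that does not increase the trace. This includes all adaptive protocols with classical communication between spin and motion. Let $p_*(T,\mathcal B_0)$ be the supremum of $\operatorname{Tr}\mathcal E(\rho)$ over those operations whose output reaches $\mathcal B\ge\mathcal B_0$.

**Theorem 3.** *Let $2<\mathcal B_0<2\sqrt2$.*

*(a) The interacting gas (1) reaches $\mathcal B\ge\mathcal B_0$ after filtering, for every $N$ and every $0<T<\infty$.*

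*(b) For the free atom (8), as $T\to\infty$,*
$$p_*(T,\mathcal B_0)=\exp\Big[-\Big(\frac9{16}+o(1)\Big)\frac T{E_0}\ln^2\frac T{E_0}\Big]. \tag{11}$$

*Proof.* Choose $A=\sigma_z$ and $A'=\sigma_x$. On the two output modes choose $B,B'=(\sigma_z\pm\sigma_x)/\sqrt2$. Then $\hat{\mathcal B}|\Phi\rangle=2\sqrt2|\Phi\rangle$ and $\hat{\mathcal B}\ge-2\sqrt2$. Fidelity $1-\varepsilon$ therefore gives
$$\mathcal B\ge2\sqrt2\,(1-2\varepsilon).$$
Theorem 1 now proves (a), and Theorem 2(ii) proves the lower bound in (b).

For the upper bound we use the result of Werner and Wolf [20] that a state $\tau$ with positive partial transpose obeys the CHSH inequality. It holds in any dimension. Indeed, $(\hat{\mathcal B}^2)^{T_s}+(\hat{\mathcal B}^{T_s})^2=8$, and adding the variance inequalities for $\tau$ and $\tau^{T_s}$ gives $2\mathcal B^2\le8$.

By Theorem 2(i), $\mathcal E(\rho+Y)$ is positive and has positive partial transpose. If $\mathcal E$ has yield $p$ and reaches $\mathcal B_0$, then
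$$p\,\mathcal B_0-2\sqrt2\operatorname{Tr}Y\le\operatorname{Tr}\big[\hat{\mathcal B}\,\mathcal E(\rho+Y)\big]\le2\,(p+\operatorname{Tr}Y).$$
Hence $p\le(2+2\sqrt2)\operatorname{Tr}Y/(\mathcal B_0-2)$, which completes the proof. ∎

The leading exponent in (11) does not depend on $\Omega$, $\delta$ or $\mathcal B_0$. To this accuracy, a nearly maximal violation costs no more than a weak one.

The smallness of (11) shows that an experiment should work near the recoil temperature, where a thermal atom can violate the inequality even without filters. To see this, pair each momentum $p\in[-2k,0)+4k\mathbb Z$ with $p+2k$, which defines a motional qubit. The CHSH operator $-\sqrt2(\sigma_x\otimes\sigma_x-\sigma_y\otimes\sigma_y)$ gives $\mathcal B=4\sqrt2\sum z_p/Z$, summed over these pairs. For $\Omega\to\infty$ we have $z_p/Z\to w_p/(2\sum_{p'}w_{p'})$. Taking $L\to\infty$ and keeping only $p\in[-2k,0)$ gives
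$$\mathcal B\ge2\sqrt2\operatorname{erf}\sqrt{E_0/T},$$
which exceeds $2$ for $T\le1.7E_0$.

Our results concern the Hamiltonians (1) and (8), including their high-momentum tails. For the interacting gas we have proved that the yield is positive, but we have not determined its dependence on $N$ and $T$. That question and the extension to anharmonic traps remain open. In summary, neither heat nor interactions impose a ceiling on the spin-momentum Bell violation that can be filtered from a harmonically trapped, Raman-coupled gas. For a free atom, the optimal high-temperature yield is given by (11).
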